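\documentclass[a4paper,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}

\title{Stress matrices, random ground spaces, and quantum marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A state of $n$ particles with $q$ levels each is called \emph{$k$-determined} if no other state, pure or mixed, has the same marginals on all sets of $k$ particles. In 2002 Linden and Wootters observed that a generic pure state is not $k$-determined when $k\le \alpha_q n$, where $\alpha_q<1/2$ is explicit and $\alpha_2=0.189\ldots$. The known sufficient conditions require $k\ge n/2$. We show that their lower bound is the true threshold: for $k\ge \alpha_q n+O(\log n)$, a random pure state is $k$-determined with probability tending to one. In the same range, almost every pure state is determined by its marginals among pure states. Both results extend, with the appropriate constant, to states of rank $q^{\beta n}$ for any $\beta<1$. The proof follows the stress matrix approach to universal completability. We exhibit a random subspace as the least eigenspace of a $k$-local operator with a constant spectral gap, and verify the associated conic condition. Lastly, we show that for large square prime powers $q$ the first result cannot hold with probability exactly one.
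\end{abstract}

\section{Introduction}\label{sec:intro}

Fix an integer $q\ge 2$ and set $D=q^n$. A \emph{state} of $n$ particles is a positive semidefinite (psd) operator $\rho$ of trace one on $\C^D=(\C^q)^{\otimes n}$. It is \emph{pure} if it has rank one. The \emph{marginal} of $\rho$ on $T\subseteq[n]$ is its partial trace over the tensor factors outside $T$. We say that $\rho$ is \emph{$k$-determined} if every state $\sigma$ satisfies
\[
\sigma \text{ and } \rho \text{ have the same marginal on each $k$-set}\ \Longrightarrow\ \sigma=\rho .
\]
An operator is \emph{$k$-local} if it is a sum of terms that each act on at most $k$ tensor factors. Define
\[
h(x):=-x\log x-(1-x)\log(1-x)+x\log(q^2-1).
\]
On $[0,1-q^{-2}]$ this function increases from $0$ to $2\log q$. For $0\le\beta<1$, let $\alpha_q(\beta)$ be the point of this interval with $h(\alpha_q(\beta))=(1+\beta)\log q$, and write $\alpha_q:=\alpha_q(0)$.

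The question of how large $k$ must be for a typical pure state to be $k$-determined goes back to Linden, Popescu and Wootters~\cite{LPW}, who treated three qubits. Linden and Wootters~\cite{LW} showed that about $2n/3$ particles suffice, and by counting parameters that about $\alpha_q n$ are needed. Jones and Linden~\cite{JL} lowered the upper bound to $\lceil n/2\rceil+1$; see also~\cite{CDJ}. The weaker property in which $\sigma$ ranges only over pure states was studied by Di\'osi~\cite{Diosi}, by Wyderka, Huber and G\"uhne~\cite{WHG}, and by Zhang, Shi and Zhang~\cite{ZSZ}, who reach $k=n/2$ for even $n$. We know of no earlier bound below $n/2$ for either property. For qubits this leaves the range from $0.189n$ to $0.5n$.

Our main result, Theorem~\ref{thm:main}, locates the threshold up to a logarithmic term. Let $r=\lfloor q^{\beta n}\rfloor$ and $k\ge\alpha_q(\beta)n+C\log n$. We prove that with probability at least $1-2q^{-n}$, every state supported on a uniformly random $r$-dimensional subspace is $k$-determined. We also prove that almost every state of rank $r$ is determined among the states of rank at most $r$. Both conclusions fail with probability one when $k\le \alpha_q(\beta)n$. The first conclusion allows an exceptional set of small positive measure, whereas the bounds near $n/2$ exclude only a null set. Proposition~\ref{prop:codes} shows that in general this difference cannot be removed.

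Recovering a state from its marginals is a psd completion problem, and our approach is the one that Godsil, Roberson, Rooney, \v{S}\'amal and Varvitsiotis~\cite{GRRSV} use for graph frameworks, building on Connelly~\cite{C82} and on Laurent and Varvitsiotis~\cite{LV}. They take a framework spanning the least eigenspace of a matrix supported on the known entries. After a shift this matrix is a psd stress, which confines every completion to the eigenspace, and a linear condition then gives uniqueness. In~\cite{GRRSV} the matrix is given and the framework is read off from it. Here the framework is given, and the work lies in finding the matrix. When $k\le n/2$ the marginals of a generic pure state have full rank, so the stress cannot be a sum of psd terms acting on $k$ particles each.

Our candidate stress is a least squares certificate of the kind used by Cand\`es and Recht~\cite{CR}. It is obtained by solving a linear system whose coefficients depend on the random framework. To control it we show that the solution has a bounded derivative in a suitable average sense, through an inequality that bounds this derivative by a small multiple of itself plus a constant.

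\subsection{Applications to other areas}

A $k$-local Hermitian operator is a Hamiltonian with $k$-body interactions, and its least eigenspace is its \emph{ground space}. Theorem~\ref{thm:main} shows that a random state of $n$ qubits is, with high probability, the unique ground state of a $0.19n$-local Hamiltonian of norm at most $2$ whose spectral gap is bounded below by a constant.

In compressed sensing tomography a state of rank $r$ is recovered from $rD\,\mathrm{polylog}(D)$ Pauli expectations chosen at random~\cite{GLFBE,Liu}. A random Pauli operator acts on about three quarters of the qubits. Theorem~\ref{thm:stress} attains a measurement count of the same form for a random state and a \emph{fixed} set of operators, under conditions that sets of low weight operators can meet.

\section{Unique completions}\label{sec:completions}

\subsection{Basic definitions and notation}

\emph{Linear algebra.} We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. The space $\cE:=\C^{D\times r}$ is regarded as a real Euclidean space with inner product $\langle X,Y\rangle=\re\tr(X^*Y)$, and operator norms of maps on $\cE$ refer to this structure. For a random element $\xi$ of a normed space we set $\|\xi\|_p:=(\E\|\xi\|^p)^{1/p}$. Logarithms are natural.

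\medskip
\noindent\emph{Weyl operators.} Index the standard basis of $\C^D$ by $\Z_q^n$. For $u=(u',u'')$ in $\Gamma:=\Z_q^n\times\Z_q^n$ define the unitary $W_u$ by $W_ue_x=e^{2\pi i\,u''\cdot x/q}e_{x+u'}$. We have $W_0=I$, and $W_u^*$ is a scalar multiple of $W_{-u}$. Moreover,
\[
\tr(W_u^*W_v)=D\,\delta_{uv}\quad\text{and}\quad W_vW_uW_v^*=\chi(v,u)W_u,
\]
where $\chi$ is a nondegenerate bicharacter of $\Gamma$. The \emph{weight} $|u|$ is the number of sites $j$ with $(u'_j,u''_j)\neq(0,0)$. The operators $W_u$ with $|u|\le k$ form a basis of the $k$-local operators. Their number is
\[
M(n,k):=\sum_{j\le k}\binom nj(q^2-1)^j .
\]

A \emph{measurement set} is a subset $S\subseteq\Gamma$ with $0\in S=-S$. We write $M=|S|$, and we let $V_S$ be the $M$-dimensional real space of Hermitian matrices in the span of $\{W_u:u\in S\}$. Set
\begin{equation}\label{eq:R}
R(A):=\frac DM\sum_{u\in S}\tr(W_u^*A)\,W_u .
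\end{equation}
This is $D^2/M$ times the orthogonal projection onto that span. It commutes with taking adjoints and with conjugation by each $W_v$. Two states \emph{agree on $S$} if they have the same image under $R$, and a state is \emph{$S$-determined} if no other state agrees with it on $S$. For $S=\{u:|u|\le k\}$ this is the same as being $k$-determined.

\subsection{A sufficient condition for uniqueness}

Throughout this section $S$ is a fixed measurement set.

\begin{defn}
A \emph{framework} is a matrix $\Psi\in\cE$ of rank $r$. A \emph{stress matrix} for $\Psi$ is a psd matrix $H\in V_S$ with $\Ker H=\im\Psi$.
\end{defn}

The next statement is the counterpart of the description of dominated frameworks in~\cite{GRRSV}, and it has the same proof. For $r=1$ it is the familiar fact that unique ground states are determined by their marginals.

\begin{theorem}\label{thm:describe}
Let $H$ be a stress matrix for $\Psi$ and let $\rho$ be a state with $\im\rho\subseteq\im\Psi$. A state $\sigma$ agrees with $\rho$ on $S$ if and only if $\sigma=\rho+\Psi B\Psi^*$ for a Hermitian matrix $B$ with $R(\Psi B\Psi^*)=0$.
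\end{theorem}
\begin{proof}
If $\sigma$ agrees with $\rho$, then $\tr(H\sigma)=\tr(H\rho)=0$ because $H\in V_S$. Both $H$ and $\sigma$ are psd, so $\im\sigma\subseteq\Ker H=\im\Psi$. Hence $\sigma-\rho=\Psi B\Psi^*$ with $B$ Hermitian, and $R(\sigma-\rho)=0$. The converse is immediate.
\end{proof}

Uniqueness therefore follows from a stress matrix together with the \emph{conic condition}
\begin{equation}\label{eq:conic}
B=B^*\ \text{ and }\ R(\Psi B\Psi^*)=0\ \Longrightarrow\ B=0 .
\end{equation}
We obtain both from a single operator. For $\Psi\in\cE$ define the real linear map $L_\Psi:\cE\to\cE$ by
\begin{equation}\label{eq:L}
L_\Psi(U):=R(U\Psi^*+\Psi U^*)\Psi+\Psi(\Psi^*U-U^*\Psi).
\end{equation}
It is self-adjoint and psd, since $2\langle U',L_\Psi(U)\rangle$ equals
\[
\langle U'\Psi^*+\Psi U'^*,\,R(U\Psi^*+\Psi U^*)\rangle+\langle\Psi^*U'-U'^*\Psi,\,\Psi^*U-U^*\Psi\rangle .
\]

\begin{lemma}\label{lem:L}
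Let $\Psi$ be a framework for which $L_\Psi$ is invertible. Then \eqref{eq:conic} holds. Furthermore, if $X=L_\Psi^{-1}(\Psi)$, the matrix
\[
H_\Psi:=I-R(X\Psi^*+\Psi X^*)
\]
lies in $V_S$ and satisfies $H_\Psi\Psi=0$.
\end{lemma}
\begin{proof}
Put $G=\Psi^*\Psi$, which is positive definite. Suppose that $B$ is Hermitian and $R(\Psi B\Psi^*)=0$. Let $Y$ be the Hermitian solution of $G^{-1}Y+YG^{-1}=B$, and set $U=\Psi G^{-1}Y$. Then $U\Psi^*+\Psi U^*=\Psi B\Psi^*$ and $\Psi^*U=Y$, so $L_\Psi(U)=0$. It follows that $U=0$, and thus $Y=0$ and $B=0$.

For the second claim, note that $I\in V_S$, so $H_\Psi\in V_S$. The matrix $J=\Psi^*X-X^*\Psi$ is skew-Hermitian, and the equation $L_\Psi(X)=\Psi$ reads $H_\Psi\Psi=\Psi J$. Multiplying by $\Psi^*$ shows that $GJ$ is Hermitian, that is, $GJ+JG=0$. As $G$ is positive definite, $J=0$.
\end{proof}

We call a framework $\Psi$ \emph{stable} if $L_\Psi$ is invertible and $H_\Psi$ is positive definite on $(\im\Psi)^\perp$. Theorem~\ref{thm:describe} and Lemma~\ref{lem:L} give the following.

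\begin{corollary}\label{cor:stable}
If $\Psi$ is stable, then $H_\Psi$ is a stress matrix for $\Psi$, and every state supported on $\im\Psi$ is $S$-determined.
\end{corollary}

When the competing states have rank at most $r$, one stable framework is enough to deal with almost all frameworks. The argument is adapted from Connelly's work on generic global rigidity~\cite{C05}.

\begin{theorem}\label{thm:generic}
Suppose that $\cE$ contains a stable framework. Then for almost every $\Psi\in\cE$, each $\Phi\in\cE$ with $R(\Phi\Phi^*)=R(\Psi\Psi^*)$ satisfies $\Phi\Phi^*=\Psi\Psi^*$.
\end{theorem}
\begin{proof}
Consider the real polynomial map $\varphi(\Psi)=R(\Psi\Psi^*)$ from $\cE$ to $V_S$. The Zariski closure $\mathcal Z$ of its image is irreducible, its dimension is the maximum rank of $d\varphi$, and its singular points lie in a proper algebraic subset~\cite{BCR}. Hence, for $\Psi$ outside a proper algebraic subset of $\cE$, the image of $d\varphi_\Psi$ is the whole Zariski tangent space of $\mathcal Z$ at $\varphi(\Psi)$. The matrix $H_\Psi$ is a rational function of $\Psi$, and it has rank $D-r$ at a stable framework. After discarding another proper algebraic subset, we may thus assume that $\Psi$ is a framework, that $L_\Psi$ is invertible, and that $\Ker H_\Psi=\im\Psi$.

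Now let $\varphi(\Phi)=\varphi(\Psi)$. Since $\varphi$ maps into $\mathcal Z$, the image of $d\varphi_\Phi$ is contained in that of $d\varphi_\Psi$. For $H\in V_S$ and $Y,U\in\cE$ we have
\[
\langle H,d\varphi_Y(U)\rangle=\frac{2D^2}{M}\langle U,HY\rangle .
\]
So $H_\Psi\Psi=0$ implies $H_\Psi\Phi=0$, and $\im\Phi\subseteq\im\Psi$. Then $\Phi\Phi^*-\Psi\Psi^*=\Psi B\Psi^*$ for a Hermitian $B$, which is zero by \eqref{eq:conic}.
\end{proof}

\section{Random frameworks}\label{sec:random}

In this section $\Psi\in\cE$ has independent complex Gaussian entries with mean zero and $\E|\Psi_{xa}|^2=1/D$, and $\Psi',\Psi''$ are independent copies of $\Psi$. The letter $C$ denotes an absolute constant whose value may change from line to line.

\subsection{Definition and basic properties}

Given a measurement set $S$, let $\lambda_v:=M^{-1}\sum_{u\in S}\chi(v,u)$. These numbers are real, $\lambda_{-v}=\lambda_v$, and $|\lambda_v|\le\lambda_0=1$. Evaluation on the basis $\{W_u\}$ and Parseval's identity give
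\begin{equation}\label{eq:fourier}
R(A)=\sum_{v\in\Gamma}\lambda_vW_vAW_v^*\quad\text{and}\quad\sum_{v\in\Gamma}\lambda_v^2=\frac{D^2}{M}.
\end{equation}

\begin{defn}\label{def:spread}
Let $0<\gamma\le1$ and $0<\tau\le1/2$. A measurement set $S$ is \emph{$(r,\gamma,\tau)$-spread} if:
\begin{itemize}
\item[$(i)$] $|\lambda_v|\le1-\gamma$ for all $v\ne0$;
\item[$(ii)$] $\|M^{-1}\sum_{u\in S}W_u\otimes W_u^*\|\le\tau$;
\item[$(iii)$] $M\ge rD/\tau^4$.
\end{itemize}
\end{defn}

For the rest of the section we fix such a set. The coefficients $\lambda_v$ need not all be small, and we treat the large ones separately. Let $\Lambda:=\{v:|\lambda_v|>\tau\}$. Then $0\in\Lambda=-\Lambda$, and \eqref{eq:fourier} together with $(iii)$ gives
\begin{equation}\label{eq:Lambda}
1\le r|\Lambda|\le\tau^2D .
\end{equation}
For $X\in\cE$ let $F_X$ be the $D\times r|\Lambda|$ matrix with blocks $W_vX$, $v\in\Lambda$. Note that $\|X\|\le\|F_X\|$. Set $K(A):=\sum_{v\notin\Lambda}\lambda_vW_vAW_v^*$.

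\begin{lemma}\label{lem:large}
Let $\Lambda'\subseteq\Lambda$ and $\theta=\max_{v\in\Lambda'}|\lambda_v|$. For $X,Y,U\in\cE$ we have
\begin{align*}
\Big\|\sum_{v\in\Lambda'}\lambda_vW_vXY^*W_v^*\Big\|&\le\theta\,\|F_X\|\,\|F_Y\|,\\
\Big\|\sum_{v\in\Lambda'}\lambda_vW_vXU^*W_v^*Y\Big\|_F&\le\theta\,\|F_X\|\,\|F_Y\|\,\|U\|_F .
\end{align*}
\end{lemma}
\begin{proof}
The first sum is $F_XTF_Y^*$ for a diagonal matrix $T$ of norm $\theta$. The second is $F_XT$ times the block column with entries $U^*W_v^*Y$, $v\in\Lambda$. Since $\Lambda=-\Lambda$, this block column has Frobenius norm $\|U^*F_Y\|_F\le\|F_Y\|\|U\|_F$.
\end{proof}

All our probabilistic estimates concern four real bilinear maps on $\cE\times\cE$. The first two take values in the real linear operators on $\cE$, and all four are measured in the operator norm:
\begin{align*}
b_1(X,Y)&:=\big(U\mapsto R(UX^*)Y\big), & b_3(X,Y)&:=K(XY^*),\\
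b_2(X,Y)&:=\big(U\mapsto K(XU^*)Y\big), & b_4(X,Y)&:=F_X^*F_Y .
\end{align*}
We have $\E[\Psi^*A\Psi]=(\tr A/D)I$ and $\E[\Psi\Psi^*]=(r/D)I$. Also, $K(I)$ is a scalar matrix of norm at most $D^2/M+|\Lambda|$. Therefore
\begin{equation}\label{eq:means}
\begin{aligned}
\E\,b_1(\Psi,\Psi)&=\mathrm{Id}, &\qquad \|\E\,b_3(\Psi,\Psi)\|&\le2\tau^2,\\
\E\,b_2(\Psi,\Psi)&=0, & \E\,b_4(\Psi,\Psi)&=I .
\end{aligned}
\end{equation}

\subsection{Moment estimates}

We use two classical results. The first is the noncommutative Khintchine inequality of Lust-Piquard and Pisier (see \cite[Section 9.8]{PisierOS}), and the second is due to Maurey and Pisier~\cite[Theorem 2.2]{Pisier}.

\begin{theorem}\label{thm:nck}
Let $A_j$ be matrices with at most $d$ rows and at most $d$ columns, and let $g_j$ be independent standard complex Gaussians. For $p\ge2$,
\[
\Big\|\sum_jg_jA_j\Big\|_p\le C\sqrt p\,d^{1/p}\max\Big\{\Big\|\sum_jA_jA_j^*\Big\|^{1/2},\Big\|\sum_jA_j^*A_j\Big\|^{1/2}\Big\}.
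\]
\end{theorem}

\begin{theorem}\label{thm:pisier}
Let $\varphi$ be a locally Lipschitz map from $\cE$ to a finite dimensional normed space, whose derivative has polynomial growth. For $p\ge1$,
\[
\|\varphi(\Psi)-\E\varphi(\Psi)\|_p\le\frac\pi2\,\|d\varphi_\Psi(\Psi')\|_p .
\]
\end{theorem}

We first evaluate the maps $b_i$ at independent arguments. The method, which is to iterate Theorem~\ref{thm:nck}, is standard; see~\cite{BLNH}.

\begin{lemma}\label{lem:decoupled}
For $p\ge\max\{2,\log D\}$ and $1\le i\le4$ we have $\|b_i(\Psi,\Psi')\|_p\le Cp\tau$.
\end{lemma}
\begin{proof}
Each $b_i(\Psi,\Psi')$ has the norm of a matrix $D^{-1}\sum_{j,l}g_jg'_lA_{jl}$, where $g_j,g'_l$ are independent standard complex Gaussians. The entries of the $A_{jl}$ form an array with four indices. A \emph{flattening} of this array is a matrix obtained by dividing the four indices into row indices and column indices. The two quantities in the maximum in Theorem~\ref{thm:nck} are the norms of the block row and the block column formed by the $A_j$. We apply that theorem to $g$ and then to $g'$, with $d\le D^4$. This bounds the $L^p$ norm by $Cp/D$ times the largest norm of a flattening that separates the row index of $A_{jl}$ from its column index. It remains to bound these flattenings by $2D\tau$.

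Let $\cA(A)=\sum_v\mu_vW_vAW_v^*$ be either $R$ or $K$. The map $(X,Y,Z)\mapsto\cA(XY^*)Z$ has the coefficient array
\[
\delta_{ab}\,\delta_{cd}\sum_v\mu_v(W_v)_{wx}\overline{(W_v)_{zy}} .
\]
Here $(x,a)$, $(y,b)$ and $(z,c)$ index the entries of $X$, $Y$ and $Z$, and $(w,d)$ indexes the output. We number these indices $1,2,3,4$, and consider the flattenings in turn.

\begin{itemize}
\item \emph{One index against the other three.} By orthogonality of the $W_v$, the Gram matrix on the single index is $rD\sum_v\mu_v^2$ times the identity. The norm is at most $(rD^3/M)^{1/2}\le D\tau^2$.

\item \emph{The flattening $12|34$.} Its norm is $r$ times the norm of $\cA$ as an operator for $\|\cdot\|_F$. This is at most $r(D^2/M+|\Lambda|)\le2D\tau^2$.

\item \emph{The flattening $13|24$.} Its norm is $\|\sum_v\mu_vW_v\otimes W_v^*\|$. For $\cA=R$, formula \eqref{eq:R} shows that the sum over $v$ in the array also equals $(D/M)\sum_{u\in S}(W_u)_{wz}(W_u^*)_{yx}$. So the norm is at most $D\tau$ by Definition~\ref{def:spread}$(ii)$. For $\cA=K$ it is at most $D\tau+|\Lambda|\le2D\tau$.

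\item \emph{The flattening $14|23$.} By orthogonality of the $W_v$, its norm is $D\max_v|\mu_v|$. For $\cA=K$ this is at most $D\tau$.
\end{itemize}

This proves the claim for $b_2$ and for $b_3$, whose norm is that of $Z\mapsto K(XY^*)Z$. For $b_1$ we have $\cA=R$, and the row and column indices are $4$ and $1$. The flattening $14|23$ does not separate them, so it is not needed.

For $b_4$ the array is $\delta_{aa'}\delta_{bb'}(W_v^*W_{v'})_{xy}$. The row index is $(v,a)$, the column index is $(v',b)$, and the Gaussian indices are $(x,a')$ and $(y,b')$. The row index against the rest has Gram matrix $r|\Lambda|D\cdot I$, and the same holds for the column index. Each of the other two flattenings is the tensor product of a matrix of norm at most $r$ with a $|\Lambda|\times|\Lambda|$ block matrix whose blocks are unitary. Its norm is at most $r|\Lambda|$. By \eqref{eq:Lambda}, all four norms are at most $D\tau$.
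\end{proof}

Next we allow both arguments to be functions of the same framework. For a Lipschitz map $f:\cE\to\cE$ let $\ell_f:=\|df_\Psi\|$. This random variable is defined almost everywhere.

\begin{lemma}\label{lem:lipschitz}
Let $f,g:\cE\to\cE$ be Lipschitz maps with $\E f(\Psi)=\E g(\Psi)=0$. Let $s,t\ge\max\{2,\log D\}$ and $1/p=1/s+1/t$. Then for each $b=b_i$,
\[
\big\|b(f(\Psi),g(\Psi))-\E\,b(f(\Psi),g(\Psi))\big\|_p\le C(s+t)\tau\,\|\ell_f\|_s\,\|\ell_g\|_t .
\]
\end{lemma}
\begin{proof}
A real linear map $J$ on $\cE$ is $\|J\|$ times a convex combination of orthogonal maps. So for every seminorm, the $L^p$ norm of $J\Psi'$ is at most $\|J\|$ times that of $\Psi'$. We refer to this fact as contraction.

By Theorem~\ref{thm:pisier}, the left side is at most $\pi/2$ times
\[
\|b(df_\Psi(\Psi'),g(\Psi))\|_p+\|b(f(\Psi),dg_\Psi(\Psi'))\|_p .
\]
Contraction, applied conditionally on $\Psi$, and H\"older's inequality bound the first term by $\|\ell_f\|_s\,\|b(\Psi',g(\Psi))\|_t$. Now condition on $\Psi'$. Since $g(\Psi)$ has mean zero, Theorem~\ref{thm:pisier} and contraction give
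\[
\|b(\Psi',g(\Psi))\|_t\le\frac\pi2\|b(\Psi',dg_\Psi(\Psi''))\|_t\le\frac\pi2\|\ell_g\|_t\,\|b(\Psi',\Psi'')\|_t .
\]
The last factor is at most $Ct\tau$ by Lemma~\ref{lem:decoupled}. The second term is handled in the same way, with the roles of $f$ and $g$ exchanged.
\end{proof}

The expectations in Lemma~\ref{lem:lipschitz} can be computed by symmetry. Call $f:\cE\to\cE$ \emph{equivariant} if $f(W_uXO)=W_uf(X)O$ for all $X\in\cE$, all $u\in\Gamma$ and all unitary $r\times r$ matrices $O$.

\begin{lemma}\label{lem:equivariant}
Let $f$ be Lipschitz and equivariant, and set $a^2=\E\|f(\Psi)\|_F^2/r$. Then $\E f(\Psi)=0$ and $\E\,b_4(f(\Psi),f(\Psi))=a^2I$. Moreover, $\|\E\,b_i(f(\Psi),\Psi)\|\le a$ for $i=1,2,3$.
\end{lemma}
\begin{proof}
The maps $X\mapsto W_uXO$ preserve the distribution of $\Psi$. Taking $O=-I$ gives $\E f(\Psi)=0$. Taking $O=iI$ gives $\E[f(\Psi)_{xa}\Psi_{yb}]=0$, so the mean vanishes for $b_2$, which is complex bilinear.

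These maps also span all complex linear operators on $\cE$, so a covariance matrix that commutes with them is scalar. Thus
\[
\E\big[f(\Psi)_{xa}\overline{f(\Psi)_{yb}}\big]=\frac{a^2}D\,\delta_{xy}\delta_{ab},\qquad
\E\big[f(\Psi)_{xa}\overline{\Psi_{yb}}\big]=\frac{\omega}D\,\delta_{xy}\delta_{ab},
\]
where $|\omega|\le a$ by the Cauchy--Schwarz inequality. The maps $b_1,b_3,b_4$ are sesquilinear, so the remaining claims follow from \eqref{eq:means}.
\end{proof}

\subsection{Existence of stress matrices}

We can now prove the main result of this section.

\begin{theorem}\label{thm:stress}
There is an absolute constant $c>0$ with the following property. Let $p\ge\max\{2,\log D\}$, and let $S$ be $(r,\gamma,\tau)$-spread with $\tau\le c\gamma^4/p^2$. Then with probability at least $1-2e^{-p}$, the matrix $\Psi$ is a stable framework and the eigenvalues of $H_\Psi$ on $(\im\Psi)^\perp$ lie in $[\gamma/2,2]$.
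\end{theorem}
\begin{proof}
The constants $C$ below do not depend on $c$, which is chosen at the end.

\medskip
\noindent\emph{Step 1: the operator $L_\Psi$.} Apply Lemma~\ref{lem:lipschitz} with $f=g=\mathrm{Id}$ and $s=t=40p^2$, followed by Markov's inequality. We obtain an absolute constant $C_0\ge1$ such that, with $\eta:=C_0p^2\tau$, the open set $\cG\subseteq\cE$ on which
\[
\|b_i(\Psi,\Psi)-\E\,b_i(\Psi,\Psi)\|<\eta\quad\text{for }i=1,\ldots,4
\]
satisfies
\begin{equation}\label{eq:bad}
\Pr[\Psi\notin\cG]\le4e^{-20p^2}\le4D^{-20p}.
\end{equation}
Since $\eta\le C_0c\gamma^4$, we may assume that $\eta\le\gamma^4/10$. By \eqref{eq:Lambda}, both $\eta$ and $\gamma$ are at least $D^{-1/2}$.

Let $\Psi\in\cG$. By \eqref{eq:means}, $\Psi$ is a framework, $\|\Psi\|^2\le\|F_\Psi\|^2\le1+\eta$, and $\|b_3(\Psi,\Psi)\|\le2\eta$. Expand $R(\Psi U^*)$ in \eqref{eq:L} using \eqref{eq:fourier}. The term $v=0$ cancels $-\Psi U^*\Psi$, and we get
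\[
L_\Psi(U)=b_1(\Psi,\Psi)U+b_2(\Psi,\Psi)U+\Psi\Psi^*U+\sum_{v\in\Lambda\setminus\{0\}}\lambda_vW_v\Psi U^*W_v^*\Psi .
\]
Lemma~\ref{lem:large} and Definition~\ref{def:spread}$(i)$ now give
\begin{equation}\label{eq:coercive}
\langle U,L_\Psi(U)\rangle\ge\big(1-2\eta-(1-\gamma)(1+\eta)\big)\|U\|_F^2\ge\frac\gamma2\|U\|_F^2 .
\end{equation}

\medskip
\noindent\emph{Step 2: the correction term.} We compare $L_\Psi^{-1}(\Psi)$ with $\Psi/2$. Let $\vartheta(x)=\min\{1,\max\{0,x\}\}$, and define on all of $\cE$
\[
f(\Psi):=\vartheta\Big(\frac{4\lambda_{\min}(L_\Psi)}\gamma-1\Big)\,\vartheta\big(3-\|\Psi\|\big)\,\Big(L_\Psi^{-1}(\Psi)-\frac\Psi2\Big),
\]
where $f(\Psi)=0$ if either cutoff vanishes. Both cutoffs equal one on $\cG$. The identity $L_{W_u\Psi O}(W_uUO)=W_uL_\Psi(U)O$ shows that $f$ is equivariant.

On the support of $f$ we have $\|L_\Psi^{-1}\|\le4D^{1/2}$ and $\|\Psi\|_F\le3D^{1/2}$, and the map $\Psi\mapsto L_\Psi$ has derivative of norm at most $CD^2$. Hence $f$ is Lipschitz, and we have the crude bounds
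\begin{equation}\label{eq:crude}
\|f(\Psi)\|_F\le CD^4\quad\text{and}\quad\ell_f\le CD^4 .
\end{equation}

On $\cG$, the matrix $L_\Psi(\Psi/2)=b_1(\Psi,\Psi)\Psi$ is within $\eta\|\Psi\|_F\le2\eta\sqrt r$ of $\Psi$ in Frobenius norm. By \eqref{eq:coercive}, $\|f(\Psi)\|_F\le4\eta\sqrt r/\gamma$ there. Combining this with \eqref{eq:bad} and \eqref{eq:crude}, we find that
\begin{equation}\label{eq:a}
a:=\big(\E\|f(\Psi)\|_F^2/r\big)^{1/2}\le C\eta/\gamma\le C\sqrt\eta .
\end{equation}

\medskip
\noindent\emph{Step 3: bounding the correction by its derivative.} Set $\kappa:=\|\ell_f\|_p$, which is finite, and
\[
N:=\|F_{f(\Psi)}\|+\sum_{i=1}^3\|b_i(f(\Psi),\Psi)\| .
\]
By \eqref{eq:crude} and $p\ge\log D$,
\[
\|\ell_f\|_{p+1}\le(CD^4)^{1/(p+1)}\kappa^{p/(p+1)}\le C(1+\kappa).
\]
Use Lemma~\ref{lem:equivariant} and Lemma~\ref{lem:lipschitz} with $g=\mathrm{Id}$, $s=p+1$ and $t=p(p+1)$. For $i\le3$ this gives
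\[
\|b_i(f(\Psi),\Psi)\|_p\le a+C\eta(1+\kappa).
\]
The same two lemmas with $g=f$ and $s=t=p$ give
\[
\|F_{f(\Psi)}\|_p^2=\|b_4(f(\Psi),f(\Psi))\|_{p/2}\le a^2+C\eta\kappa^2 .
\]
In view of \eqref{eq:a}, we conclude that
\begin{equation}\label{eq:N}
\|N\|_p\le C\sqrt\eta\,(1+\kappa).
\end{equation}

\medskip
\noindent\emph{Step 4: bounding the derivative by the correction.} On $\cG$ the matrix $X=\Psi/2+f(\Psi)$ is a smooth function of $\Psi$ with $L_\Psi(X)=\Psi$. Differentiating this equation in a direction $U$ with $\|U\|_F=1$ yields
\begin{align*}
L_\Psi\big(dX_\Psi(U)\big)=U&-R(UX^*)\Psi-R(XU^*)\Psi-R(X\Psi^*+\Psi X^*)U\\
&-U(\Psi^*X-X^*\Psi)-\Psi(U^*X-X^*U).
\end{align*}
By Lemma~\ref{lem:large},
\begin{align*}
\|R(UX^*)\Psi\|_F&\le\|b_1(X,\Psi)\|,\\
\|R(XU^*)\Psi\|_F&\le\|b_2(X,\Psi)\|+\|F_X\|\|F_\Psi\|,\\
\|R(\Psi X^*)\|=\|R(X\Psi^*)\|&\le\|b_3(X,\Psi)\|+\|F_X\|\|F_\Psi\| .
\end{align*}
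The last two terms of the derivative have Frobenius norm at most $2\|F_X\|\|F_\Psi\|$ each. Substituting $X=\Psi/2+f(\Psi)$ shows that all of these quantities are at most $C(1+N)$ on $\cG$. By \eqref{eq:coercive}, it follows that $\ell_f\le C(1+N)/\gamma$ on $\cG$.

By \eqref{eq:bad} and \eqref{eq:crude}, the complement of $\cG$ contributes at most $C$ to $\kappa$. Together with \eqref{eq:N} this gives
\[
\kappa\le\frac C\gamma\big(1+\sqrt\eta\,(1+\kappa)\big).
\]
If $c$ is small enough, the coefficient of $\kappa$ on the right is at most $1/2$, and so $\kappa\le C/\gamma$. Returning to \eqref{eq:N}, we obtain $\|N\|_p\le C\sqrt\eta/\gamma\le C\sqrt c\,\gamma$. We choose $c$ so that this is at most $\gamma/(100e)$. Markov's inequality and \eqref{eq:bad} then show that with probability at least $1-2e^{-p}$ we have $\Psi\in\cG$ and $N\le\gamma/100$.

\medskip
\noindent\emph{Step 5: the spectrum of $H_\Psi$.} On this event,
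\[
I-H_\Psi=\sum_{v\in\Lambda}\lambda_vW_v\Psi\Psi^*W_v^*+b_3(\Psi,\Psi)+R\big(f(\Psi)\Psi^*+\Psi f(\Psi)^*\big).
\]
The last term has norm at most $4N$ by Lemma~\ref{lem:large}. If $\xi$ is a unit vector orthogonal to $\im\Psi$, then the term $v=0$ annihilates $\xi$. Another application of Lemma~\ref{lem:large} gives
\[
|1-\xi^*H_\Psi\xi|\le(1-\gamma)(1+\eta)+2\eta+4N\le1-\gamma/2 .
\]
By Lemma~\ref{lem:L} the subspace $(\im\Psi)^\perp$ is invariant under $H_\Psi$, and the theorem follows.
\end{proof}

\section{Marginals}\label{sec:marginals}

\subsection{The threshold}

To apply Theorem~\ref{thm:stress} we need a spread set of operators of low weight. We secure condition $(ii)$ of Definition~\ref{def:spread} by allowing arbitrary operators on a few distinguished sites.

\begin{lemma}\label{lem:spread}
Let $j,m\ge1$ with $j+m\le n$. Let $S$ consist of all $u\in\Gamma$ whose restriction to the last $n-m$ sites has weight at most $j$. If $q^{-m}\le\tau\le1/2$ and $M(n,j)\ge rD/\tau^4$, then $S$ is $(r,\gamma,\tau)$-spread for every $0<\gamma\le j/n$.
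\end{lemma}
\begin{proof}
The set $S$ contains every $u$ with $|u|\le j$, which gives $(iii)$. The average of $W_u\otimes W_u^*$ over all Weyl operators on $m$ sites is $q^{-m}$ times the swap operator. The average over $S$ is the tensor product of this operator with one of norm at most $1$, which gives $(ii)$.

For $(i)$, let $v$ be nonzero at a site $l$. Partition $S$ according to the restriction of $u$ to the sites other than $l$. On a class in which all $q^2$ values occur at $l$, the sum of $\chi(v,u)$ is zero. If $l\le m$, every class is of this kind. Otherwise, the elements in the remaining classes vanish at $l$ and have weight exactly $j$ on the last $n-m$ sites. They form a fraction of $S$ that is at most
\[
\binom{n-m-1}{j}\Big/\binom{n-m}{j}=1-\frac j{n-m}\le1-\gamma .\qedhere
\]
\end{proof}

In the next statement, ``almost every state of rank $r$'' refers to the distribution of $\Psi\Psi^*/\|\Psi\|_F^2$. For $r=1$ this is the unitarily invariant measure on pure states. Part $(iii)$ is the parameter count of~\cite{LW}, and we include it for completeness.

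\begin{theorem}\label{thm:main}
Fix $q\ge2$ and $0\le\beta<1$. Write $\alpha=\alpha_q(\beta)$ and $r=\lfloor q^{\beta n}\rfloor$. There is a constant $C_1=C_1(q,\beta)$ such that the following hold for all sufficiently large $n$.
\begin{itemize}
\item[$(i)$] Let $k\ge\alpha n+C_1\log n$. With probability at least $1-2q^{-n}$, a uniformly random $r$-dimensional subspace of $\C^D$ is the kernel of a $k$-local psd operator whose nonzero eigenvalues lie in $[\alpha/2,2]$, and every state supported on this subspace is $k$-determined.
\item[$(ii)$] Let $k\ge\alpha n+C_1\log n$. Almost every state of rank $r$ is the only state of rank at most $r$ with its marginals on $k$-sets.
\item[$(iii)$] Let $k\le\alpha n$. Almost every state of rank $r$ has the same marginals on $k$-sets as infinitely many other states of rank $r$.
\end{itemize}
\end{theorem}
\begin{proof}
We use the standard entropy estimates
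\begin{equation}\label{eq:entropy}
\frac{e^{nh(j/n)}}{n+1}\le M(n,j)\le e^{nh(j/n)}\quad\text{for }j\le(1-q^{-2})n .
\end{equation}

$(i)$ Take $p=\log D$, $\gamma=\alpha$, $\tau=c\gamma^4/p^2$ and $m=\lceil\log_q(1/\tau)\rceil$. Then $1/\tau=O(n^2)$ and $m=O(\log n)$. Since $\beta<1$, we have $\alpha<1-q^{-2}$ and $h'(\alpha)>0$. By \eqref{eq:entropy} there is a constant $C_2$ such that, for large $n$, the integer $j=\lceil\alpha n+C_2\log n\rceil$ satisfies
\[
M(n,j)\ge n^9q^{(1+\beta)n}\ge rD/\tau^4 .
\]
The set $S$ of Lemma~\ref{lem:spread} is then $(r,\gamma,\tau)$-spread. Its elements have weight at most $j+m$, which is at most $\alpha n+C_1\log n$ for a suitable $C_1$. So the elements of $V_S$ are $k$-local, and $S$-determined states are $k$-determined. The subspace $\im\Psi$ is uniformly distributed, and the claim follows from Theorem~\ref{thm:stress} and Corollary~\ref{cor:stable}.

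$(ii)$ The proof of $(i)$ shows that a stable framework exists for this set $S$. Now apply Theorem~\ref{thm:generic}.

$(iii)$ The psd matrices of rank $r$ form a connected real analytic manifold of dimension $2rD-r^2$. For large $n$ this exceeds $q^{(1+\beta)n}$, which is at least $M(n,k)$ by \eqref{eq:entropy}. Let $S=\{u:|u|\le k\}$. The differential of $R$ on this manifold attains its maximum rank on an open set whose complement is null. By the constant rank theorem, each point of that set lies on a fiber of positive dimension. The trace is constant on the fiber because $0\in S$.
\end{proof}

\begin{remark}
If $k\ge(\alpha+\varepsilon)n$ for a fixed $\varepsilon>0$, the same proof works with $p=q^{\delta n}$ for a sufficiently small $\delta>0$. The failure probability in $(i)$ is then at most $2\exp(-q^{\delta n})$.
\end{remark}

\subsection{Exceptional states}

Part $(ii)$ of Theorem~\ref{thm:main} excludes only a null set, and it is natural to ask whether part $(i)$ can be strengthened in the same way. Codes that beat the Gilbert--Varshamov bound show that in general it cannot. We use a theorem of Stichtenoth~\cite{Sti}: for every prime power $q=\ell^2$ there are self-dual linear codes over $\mathbb F_q$ whose lengths $n$ tend to infinity and whose minimum distances $d$ satisfy $\liminf d/n\ge1/2-1/(\ell-1)$.

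\begin{proposition}\label{prop:codes}
Let $q$ be a sufficiently large square prime power. There is an $\varepsilon>0$ such that, for infinitely many $n$, some nonempty open set of pure states contains no $k$-determined state with $k\le(\alpha_q+\varepsilon)n$.
\end{proposition}
\begin{proof}
Write $q=\ell^2$ and $x=1/2-1/(\ell-1)$. As $\ell\to\infty$ we have $h(x)-\log q\to\log2$, so $\alpha_q<x$ for large $\ell$. Choose $\varepsilon>0$ with $\alpha_q+\varepsilon<x$, and let $k=\lfloor(\alpha_q+\varepsilon)n\rfloor$. For infinitely many $n$ there is a self-dual code of length $n$ with minimum distance greater than $k$. Let $\psi$ be its normalized characteristic vector.

Consider the marginal of $\psi\psi^*$ on a $k$-set. It is diagonal, because two codewords that agree outside the set are equal. Its diagonal is constant, because the dual distance also exceeds $k$. Hence the orthogonal projection of $\psi\psi^*$ onto the $k$-local operators is $I/D$. For every pure state $\rho$ close to $\psi\psi^*$, the projection of $\rho$ is therefore positive definite. It is a state of full rank with the same marginals on $k$-sets as $\rho$.
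\end{proof}

\section{Concluding remarks}\label{sec:discuss}

We began with a criterion for a state to be determined by a set of Weyl expectations, consisting of a stress matrix and a conic condition. We then showed that a random framework meets this criterion for every spread measurement set. Applied to operators of low weight, this shows that the parameter count of Linden and Wootters gives the correct threshold up to $O(\log n)$ particles. The conclusion holds with high probability against all competing states, and with probability one against states of no larger rank.

Two questions are not answered here. The first is whether the logarithmic window can be reduced to a constant. For this one would need to remove the polynomial dependence on $p$ in Theorem~\ref{thm:stress}.

The second is to find the least $k$ for which the pure states that are not $k$-determined form a null set. By Proposition~\ref{prop:codes}, this can exceed the threshold of Theorem~\ref{thm:main} by a multiple of $n$. For qubits we know only that it lies between $\alpha_2n$ and $\lceil n/2\rceil+1$. The proof of Proposition~\ref{prop:codes} shows that any upper bound on this quantity also bounds the values of $k$ for which some pure state has all its marginals on $k$-sets maximally mixed. Closing the gap at the lower end would therefore prove that the quantum Gilbert--Varshamov bound is asymptotically tight for such states.

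\begin{thebibliography}{99}

\bibitem{BLNH} A.~S. Bandeira, K.~Lucca, P.~Nizi\'c-Nikolac, and R.~van Handel. Matrix chaos inequalities and chaos of combinatorial type. In \emph{Proceedings of STOC}, 2025.

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{CR} E.~J. Cand\`es and B.~Recht. Exact matrix completion via convex optimization. \emph{Found. Comput. Math.}, 9:717--772, 2009.

\bibitem{CDJ} J.~Chen, H.~Dawkins, Z.~Ji, N.~Johnston, D.~Kribs, F.~Shultz, and B.~Zeng. Uniqueness of quantum states compatible with given measurement results. \emph{Phys. Rev. A}, 88:012109, 2013.

\bibitem{C82} R.~Connelly. Rigidity and energy. \emph{Invent. Math.}, 66:11--33, 1982.

\bibitem{C05} R.~Connelly. Generic global rigidity. \emph{Discrete Comput. Geom.}, 33:549--563, 2005.

\bibitem{Diosi} L.~Di\'osi. Three-party pure quantum states are determined by two two-party reduced states. \emph{Phys. Rev. A}, 70:010302, 2004.

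\bibitem{GRRSV} C.~Godsil, D.~E. Roberson, B.~Rooney, R.~\v{S}\'amal, and A.~Varvitsiotis. Universal completability, least eigenvalue frameworks, and vector colorings. \emph{Discrete Comput. Geom.}, 58:265--292, 2017.

\bibitem{GLFBE} D.~Gross, Y.-K. Liu, S.~T. Flammia, S.~Becker, and J.~Eisert. Quantum state tomography via compressed sensing. \emph{Phys. Rev. Lett.}, 105:150401, 2010.

\bibitem{JL} N.~S. Jones and N.~Linden. Parts of quantum states. \emph{Phys. Rev. A}, 71:012324, 2005.

\bibitem{LV} M.~Laurent and A.~Varvitsiotis. Positive semidefinite matrix completion, universal rigidity and the Strong Arnold Property. \emph{Linear Algebra Appl.}, 452:292--317, 2014.

\bibitem{LPW} N.~Linden, S.~Popescu, and W.~K. Wootters. Almost every pure state of three qubits is completely determined by its two-particle reduced density matrices. \emph{Phys. Rev. Lett.}, 89:207901, 2002.

\bibitem{LW} N.~Linden and W.~K. Wootters. The parts determine the whole in a generic pure quantum state. \emph{Phys. Rev. Lett.}, 89:277906, 2002.

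\bibitem{Liu} Y.-K. Liu. Universal low-rank matrix recovery from Pauli measurements. In \emph{Advances in Neural Information Processing Systems 24}, 2011.

\bibitem{Pisier} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, pages 167--241. Springer, 1986.

\bibitem{PisierOS} G.~Pisier. \emph{Introduction to Operator Space Theory}. Cambridge University Press, 2003.

\bibitem{Sti} H.~Stichtenoth. Transitive and self-dual codes attaining the Tsfasman--Vl\u{a}du\c{t}--Zink bound. \emph{IEEE Trans. Inform. Theory}, 52:2218--2224, 2006.

\bibitem{WHG} N.~Wyderka, F.~Huber, and O.~G\"uhne. Almost all four-particle pure states are determined by their two-body marginals. \emph{Phys. Rev. A}, 96:010102, 2017.

\bibitem{ZSZ} W.~Zhang, F.~Shi, and X.~Zhang. Almost all even-particle pure states are determined by their half-body marginals. Preprint, 2024.

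\end{thebibliography}

\end{document}
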